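\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title{Rational Lyapunov exponents without flat splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Teichm\"uller curves whose Lyapunov polygon touches the
Harder--Narasimhan polygon of the Hodge bundle at a vertex that does not come
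from any local subsystem, real or complex. This disproves the rigidity
conjecture of Yu.

The curves are generated by square-tiled surfaces of genus $3N-7$. Their
cohomology has a summand with monodromy Zariski dense in $\mathrm{PU}(2,2)$,
and the positive Lyapunov exponents of this summand are exactly $1-4/N$ and
$1/N$. The proof relies on a uniform description of the degenerate fibers as
$N\to\infty$.
\end{abstract}
\maketitle

\section*{Introduction}

Two sequences of numbers are attached to a Teichm\"uller curve generated by
an abelian differential of genus $g$. The first consists of the non-negative
Lyapunov exponents $1=\lambda_1\geq\dots\geq\lambda_g$ of its variation of
Hodge structures (VHS). The second consists of the normalized
Harder--Narasimhan slopes $1=w_1\geq\dots\geq w_g$ of its Hodge bundle. By
the formula of Kontsevich and Forni (\cite{Ko97}, \cite{Fo02}) they have the
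same sum. The inequalities
\begin{equation}\label{eq:polygon}
\lambda_1+\dots+\lambda_k\;\geq\; w_1+\dots+w_k
\end{equation}
were conjectured by Yu (\cite{Yu18}) and proved by Eskin, Kontsevich,
M\"oller and Zorich (\cite{EKMZ18}).

This paper is about the case of equality. Yu's model for \eqref{eq:polygon}
was the comparison of the Newton and Hodge polygons of a crystal, where
contact at a vertex forces a decomposition (\cite{Ka79}). His \emph{rigidity
conjecture} (\cite[Section~5]{Yu18}) predicts in the same way that equality
in \eqref{eq:polygon} with $w_k>w_{k+1}$ is accounted for by a local
subsystem of rank $2k$. Since the sum formula also applies to complex
summands with unequal Hodge numbers, we consider the following weaker form.

\medskip
\noindent\textbf{(R)} \emph{If equality holds in \eqref{eq:polygon} and
$w_k>w_{k+1}$, then the step of rank $k$ in the Harder--Narasimhan filtration
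is the $(1,0)$-part of a complex sub-VHS, of any rank.}
\medskip

Closely related is the question whether an individual exponent can be
computed when no summand isolates it. Exact values are known in genus two
(\cite{Ba07}), for triangle groups (\cite{BM10}), for cyclic and abelian
square-tiled coverings (\cite{EKZ11}, \cite{Wr12}) and for monodromy in
$\mathrm{U}(1,n)$ (\cite{FMZ14}, \cite{KM16}). In each of these cases the sum
formula is applied to a summand with a single positive exponent. Our main
result is:

\medskip
\noindent\textbf{Theorem~\ref{Main}.} \emph{Let $N$ be a sufficiently large
multiple of $4$. The curves
\[
v^2=(x^2-1)(x^2-t^2),\qquad y^N=\frac{(x-1)(x+1)^2}{x^4},
\qquad t\in\PP^1\smallsetminus\{0,\pm1,\infty\},
\]
with the differential $dx/v$, form the family over a Teichm\"uller curve of
square-tiled surfaces of genus $3N-7$. It has the following properties.}
\begin{itemize}
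\item[i)] \emph{The eigenspace containing $y\,dx/v$ has Hodge numbers
$(2,2)$, and the Zariski closure of its monodromy contains $\SU(2,2)$. Its
positive Lyapunov exponents are $1-\frac4N$ and $\frac1N$. They equal the
slopes of its Hodge bundle.}
\item[ii)] \emph{For the whole VHS,
\[
(\lambda_1,\lambda_2,\lambda_3)=\bigl(1,\,1-\tfrac4N,\,1-\tfrac4N\bigr),\qquad
(w_1,w_2,w_3)=\bigl(1,\,1-\tfrac4N,\,1-\tfrac5N\bigr),
\]
and \textup{(R)} fails for $k=2$.}
\end{itemize}
\medskip

To our knowledge this is the first summand over a Teichm\"uller curve, with
simple monodromy group of real rank at least two, whose Lyapunov spectrum is
known exactly. The lower bound on $N$ comes from a compactness argument and
is not explicit. We do not know whether (R) holds under the additional
hypothesis $\lambda_k>\lambda_{k+1}$.

The closest earlier results concern VHS of higher weight. Filip (\cite{Fi21})
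proved the equality, conjectured in \cite{EKMZ18}, for the seven thin
hypergeometric families of Calabi--Yau threefolds. Yu and Zhang (\cite{YZ26})
extended this to further VHS of weight three and four. In these results the
subbundle is a step of the Hodge filtration, and a component of the Higgs
field is assumed to be an isomorphism. In our example the weight is one and
the subbundle is a proper part of the Hodge bundle.

The principle that the defect in \eqref{eq:polygon} measures the zeros of
periods appears in \cite{EKMZ18} and was made precise by Daniel and Deroin
(\cite{DD19}), see also \cite{YZ26}. Our task is therefore to produce periods
without zeros. We regard the eigenspace as a deformation, with parameter
$1/N$, of the cohomology of an elliptic curve relative to torsion points. The
deformation turns the unipotent monodromies into rotations of large finite
order. This is a Dehn filling in the sense of Thurston; see \cite{We25} for
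Dehn filling in higher rank. The forms of both ideas that we need are proved
below.

\section{Slopes and Lyapunov exponents}\label{sec:background}

We recall the facts that we use, for the base curve
$B=\PP^1\smallsetminus\{0,\pm1,\infty\}$. We give $B$ the hyperbolic metric
of curvature $-4$. Since $\chi(B)=-2$, the usual normalizing factor
$2/|\chi(B)|$ for degrees equals one. Let $\VV$ be a complex summand of the
VHS of a family of curves over $B$, and let $\cE=\VV^{1,0}$.

\subsection{Degrees}\label{sec:degrees}
Let $q$ be a local coordinate at a cusp $p$. The Hodge norm of a non-zero
algebraic section $\eta$ of $\cE$ or of $\det\cE$ equals $|q|^{\ord_p\eta}$,
up to factors bounded by powers of $|\log|q||$, for a rational number
$\ord_p\eta$. These orders define the parabolic extension of $\cE$. On a
covering of $B$ with unipotent local monodromies it becomes the usual
extension of the Hodge bundle (\cite{Sc73}, \cite[Section~2]{EKMZ18}). All
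degrees below are parabolic degrees.

A line bundle with a nowhere vanishing algebraic section $\eta$ over $B$ has
degree $\sum_p\ord_p\eta$. If $\ord_p\eta_1-\ord_p\eta_2\notin\ZZ$, then
$\ord_p(\eta_1\wedge\eta_2)=\ord_p\eta_1+\ord_p\eta_2$. All
Harder--Narasimhan slopes of $\cE$ are non-negative (\cite{Fu78}). The Hodge
bundles of $\VV$ and $\overline{\VV}$ have the same degree, since $\VV$ has
degree zero.

The local system $\VV$ is semisimple (\cite{De71}). If its monodromy at $p$
is finite, then the VHS extends over $p$ after taking a root of $q$
(\cite{Sc73}). In this case the Hodge norm is comparable to a constant norm
on every sector at $p$.

\subsection{Exponents}\label{sec:exponents}
Parallel transport along a path of length $r$ has Hodge norm at most $e^r$
(\cite{Fo02}). The Lyapunov spectrum of $\VV$ over the geodesic flow is
symmetric about zero and equals that of $\overline{\VV}$. The \emph{sum
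formula} says that the positive exponents of $\VV$ add up to $\deg\cE$. This
is the formula of \cite{Ko97} and \cite{Fo02}, in the version of \cite{BM10}
for summands, applied to $\VV\oplus\overline{\VV}$.

\section{Cyclic coverings}\label{sec:family}

\subsection{The Teichm\"uller curve}
Let $E_t$ be the curve $v^2=(x^2-1)(x^2-t^2)$, with origin at $x=1$. The
cross-ratio of its branch points is $\bigl(\frac{1-t}{1+t}\bigr)^2$. This is
an unramified covering $B\to\PP^1\smallsetminus\{0,1,\infty\}$. Hence the
period ratio $\tau$ of $E_t$ identifies $B$ with $\HH/\Gamma$, where
$\Gamma\cong\pi_1(B)$ is the monodromy group in $\SL_2(\ZZ)$.

The involution $(x,v)\mapsto(-x,-v)$ has no fixed points, so it is a
translation of order two. On the points over $x=0$ and $x=\infty$ it agrees
with $-1$. These points are therefore $4$-torsion points.

From now on $N\geq12$ is a multiple of $4$ and
\[
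\varphi(x)=(x-1)(x+1)^2x^{-4},\qquad \omega_\eps=\varphi^\eps\,\frac{dx}{v}.
\]
Let $X_t\to E_t$ be the normalization of the covering $y^N=\varphi$. The
function $\varphi$ has six zeros and poles on $E_t$, of orders
$2,4,-4,-4,1,1$. Thus $X_t$ is connected and $2g(X_t)-2=6N-16$. All branch
points are $4$-torsion points, so the composition with multiplication by $4$
is branched over the origin only. Consequently $B$ is an unramified covering,
in the orbifold sense, of the Teichm\"uller curve generated by a square-tiled
surface of genus $3N-7$. Exponents and normalized slopes are not affected by
such a covering.

The part of the VHS invariant under $v\mapsto-v$ is the cohomology of the
fixed curve $y^N=\varphi(x)$. Its exponents and slopes vanish. The
anti-invariant part is the sum of eigenspaces $\VV_\eps$ for
$\eps\in\frac1N\ZZ/\ZZ$, and $\overline{\VV_\eps}=\VV_{-\eps}$. The Hodge
bundle $\cE_\eps$ consists of the square integrable forms $r(x)\omega_\eps$
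with $r$ rational.

\subsection{The slopes}

\begin{Lemma}\label{slopes}
The bundle $\cE_0$ is a line bundle of degree one, and
\[
\deg\cE_{\pm\eps}=\begin{cases}1-3\eps&\text{if }0<\eps<\frac14,\\
\eps&\text{if }\frac14\leq\eps\leq\frac12.\end{cases}
\]
For $\eps=1/N$ the eigenspace $\VV_\eps$ has Hodge numbers $(2,2)$. The
slopes of $\cE_\eps$ are $1-4\eps$ and $\eps$, and $\omega_\eps$ spans its
maximal destabilizing subbundle. The slopes of $\cE_{-\eps}$ are $1-5\eps$
and $2\eps$.
\end{Lemma}

\begin{proof}
The following clusters of points of $\Sigma_t=\{0,\infty,\pm1,\pm t\}$
collide at the cusps:
\begin{equation}\label{eq:clusters}
\{0,t,-t\}\ \text{ at }t=0,\qquad
\{1,\pm t\}\text{ and }\{-1,\mp t\}\ \text{ at }t=\pm1,\qquad
\{\infty,t,-t\}\ \text{ at }t=\infty.
\end{equation}
Cut the sphere into a disc of radius comparable to $|q|$ around each cluster,
a fixed main piece, and the annuli in between. Let $r(x)\omega_\eps$ be
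square integrable, with $r$ independent of $t$. Multiply it by $t$ if the
cusp is $\infty$. On the main piece it then has a non-zero limit. On the
annulus around the limit point $c$ of a cluster its modulus is comparable to
$|z|^\alpha|dz/z|$. Here $z$ is a coordinate at $c$ and
$\alpha=\ord_c(r\varphi^\eps)$. On the disc its norm is comparable to
$|q|^\alpha$. Hence its orders at $t=0$, $t=\pm1$ and $t=\infty$ are
\[
\min(0,\ord_0r-4\eps),\qquad
\min(0,\ord_1r+\eps,\ord_{-1}r+2\eps),\qquad
1+\min(0,\ord_\infty r+\eps).
\]
With $\eta=x\omega_\eps/(x+1)$ we obtain the following table.
\[
\begin{array}{c|c|ccc}
\text{form}&\text{range}&t=0&t=\pm1&t=\infty\\ \hline
\omega_\eps&0\leq\eps<1/4&-4\eps&0&1\\
x\omega_\eps&0<\eps\leq1/4&0&0&\eps\\
\omega_{-\eps}&0<\eps<1/4&0&-2\eps&1-\eps\\
\eta&1/4<\eps<1/2&1-4\eps&2\eps-1&1\\
x\eta&1/4<\eps\leq1/2&0&2\eps-1&\eps\\
(x+1)\eta&1/4<\eps<1/2&1-4\eps&0&\eps
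\end{array}
\]

For $\eps=0,\frac14,\frac12$ the bundle $\cE_\eps$ is spanned by $\omega_0$,
$x\omega_\eps$, $x\eta$ respectively, and the table gives its degree.

For $0<\eps<\frac14$ a frame is $\omega_\eps,x\omega_\eps$. At $0$ and
$\infty$ the two orders are incongruent modulo $\ZZ$. At $\pm1$ both forms
have bounded norm, and their limits on the main piece are linearly
independent. So at every cusp the order of the wedge product is the sum of
the orders, and $\deg\cE_\eps=(1-4\eps)+\eps$.

For $\frac14<\eps<\frac12$ a frame is $\eta,x\eta$. At $\pm1$ we replace it
by $\eta,(x+1)\eta$, which has the same wedge product. The orders are then
incongruent at every cusp, and the degree is
$(1-4\eps)+2(2\eps-1)+(1+\eps)=\eps$.

Finally let $\eps=1/N$. The monodromy of $\varphi^\eps/v$ is non-trivial at
all six points of $\Sigma_t$, so $\VV_\eps$ has rank four. The forms
$\omega_\eps$ and $\omega_{-\eps}$ span line bundles of degree $1-4\eps$ and
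$1-5\eps$. The quotients have the smaller degrees $\eps$ and $2\eps$.
\end{proof}

\section{Periods and degeneration}\label{sec:degen}

In the rest of the paper $\eps=1/N$, except when we consider the limit
$\eps=0$. We write $e(z)=\exp(2\pi iz)$.

\subsection{The period vector}
We use the description of $\VV_\eps$ by hypergeometric integrals
(\cite{DM86}). Consider the locally finite first homology of
$\PP^1\smallsetminus\Sigma_t$ with coefficients in the local system spanned
by the branches of $\varphi^\eps/v$. It is generated by the five edges of a
tree with vertex set $\Sigma_t$, subject to one relation. This relation
depends continuously on $\eps$. It is non-trivial also for $\eps=0$, because
the coefficient system is non-trivial. Hence four of the edges form a basis
for all small $\eps\geq0$.

Integrating $\omega_\eps$ over this basis gives a holomorphic map and a
representation
\[
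F_\eps\colon\HH\to\CC^4,\qquad \rho_\eps\colon\Gamma\to\mathrm{GL}_4(\CC),
\qquad F_\eps(\gamma\tau)=\rho_\eps(\gamma)F_\eps(\tau).
\]
As $\eps\to0$, we have $F_\eps\to F_0$ locally uniformly and
$\rho_\eps(\gamma)\to\rho_0(\gamma)$ for each $\gamma$. For $\eps=1/N$ the
representation $\rho_\eps$ is the monodromy of $\VV_\eps$, and $F_\eps$ is
the class of $\omega_\eps$.

For $\eps=0$ the space $\CC^4$ is the anti-invariant part of the cohomology
of $E_t$ relative to the preimage of $\Sigma_t$. Let $Z$ be the kernel of the
map to $H^1(E_t,\CC)$. The marked points are single-valued over $B$, so
$\Gamma$ acts trivially on $Z$. They are torsion points, so the relative
periods of $\omega_0$ are constant linear combinations of its absolute
periods. Therefore the values of $F_0$ span an invariant complement
$U\cong\CC^2$ of $Z$, and
\begin{equation}\label{eq:limit}
\CC^4=U\oplus Z,\qquad \rho_0(\gamma)=\gamma\oplus1,\qquad
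F_0(\tau)=c(\tau)(\tau u_++u_-).
\end{equation}
Here $u_+,u_-$ is the standard basis of $U$ and $c$ is a holomorphic function
without zeros. We let all of $\SL_2(\RR)$ act on $\CC^4$, trivially on $Z$.
We denote by $u_+^*$ the covector with $u_+^*(u_+)=1$ that vanishes on $u_-$
and $Z$.

\subsection{Local monodromy}
For each cusp $p$ fix a parabolic generator $P\in\Gamma$ and an upper
half-plane coordinate $\kappa$ on $\HH$ with $P\kappa=\kappa+1$. We take
$q=e(\kappa)$. We attach to $p$ a factor $\nu$, a list of integers $(a_j)$
and the integer $m=N/a_1$:
\[
\begin{array}{c|ccc}
p&0&\pm1&\infty\\ \hline
\nu&t^{4\eps}&1&t\\
(a_j)&(4)&(1,2)&(1)\\
m&N/4&N&N
\end{array}
\]
Let $T_\eps=e(4\eps)\rho_\eps(P)$ if $p=0$, and $T_\eps=\rho_\eps(P)$
otherwise. Then $(\nu F_\eps)(\kappa+1)=T_\eps(\nu F_\eps)(\kappa)$. Let
$\beta$ be the covector given by the vanishing cycle of $E_t$ at $p$. It
vanishes on $Z$.

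\begin{Lemma}\label{local}
We have $T_\eps=1+\sum_jA_j$, where the matrices $A_j$ depend continuously on
$\eps\geq0$ and
\[
A_j^2=(e(a_j\eps)-1)A_j,\qquad A_jA_k=0\quad(j\neq k).
\]
For $\eps=0$ we have $A_j=(n+z_j)\otimes\beta$, where $z_j\in Z$ and the
vector $n\in U\smallsetminus\{0\}$ does not depend on $j$. For $\eps=1/N$ we
have $\rho_\eps(P)^m=1$.
\end{Lemma}

\begin{proof}
The monodromy is the product of the full twists in disjoint discs around the
clusters \eqref{eq:clusters}. Such a twist changes any cycle by a cycle in
the disc, and it fixes the cycles in the other disc. It multiplies a cycle in
its own disc by the monodromy of $\varphi^\eps/v$ along the boundary circle.
This number is $e(a_j\eps)$ if $p\neq0$, which gives the relations in these
cases. If $p=0$ it is $e(-4\eps)$. Then
$(T_\eps-1)(T_\eps-e(4\eps))=0$, as required. The formula
$\rho_\eps(P)^m=1$ follows.

Let $\eps=0$. Each disc contains two branch points of $E_t$. Its twist lifts
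to the product of the Dehn twists about two curves, both homologous in $E_t$
to the vanishing cycle up to sign. The Picard--Lefschetz formula gives
$A_j=(n+z_j)\otimes\beta$, with $n$ twice the Poincar\'e dual of the
vanishing cycle.
\end{proof}

\begin{Prop}\label{dense}
For $\eps=1/N$ the Zariski closure of $\rho_\eps(\Gamma)$ in
$\mathrm{GL}_4(\CC)$ contains $\SL_4(\CC)$. In particular $\VV_\eps$ is
irreducible.
\end{Prop}

\begin{proof}
We work with homology and take $t=i$ as base point. The points $1,i,-1,-i$
cut the unit circle into arcs $c_1,\dots,c_4$. These form a basis, because
the monodromy of $\varphi^\eps/v$ at $0$ and at $\infty$ is non-trivial.
Moving $t$ along the circle to $1$ collapses $c_1$ and $c_3$, and moving it
to $-1$ collapses $c_2$ and $c_4$. The operators of Lemma~\ref{local} at
these two cusps give four operators $A^{(k)}$ with image $\CC c_k$. They are
polynomials in the two local monodromies, since $1,e(\eps),e(2\eps)$ are
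distinct.

The twist about $c_k$ drags the end of an adjacent arc around the other
endpoint of $c_k$. The coefficient system has non-trivial monodromy at that
point, so $A^{(k)}c_{k\pm1}\neq0$. It follows that a group which acts
semisimply, and whose linear span contains all $A^{(k)}$, acts irreducibly.
Indeed $A^{(1)}$ has rank one, so $c_1$ lies in one irreducible summand, and
this summand then contains $c_2,c_3,c_4$. In particular the monodromy is
irreducible.

Let $\mathfrak g$ be the Lie algebra of its Zariski closure, and let $H$ be
the identity component of the normalizer of $\mathfrak g$. The numbers
$e(k\eps)$ for $|k|\leq2$ are distinct. Hence $H$ contains the two
one-parameter groups that act with weights $(0,0,1,2)$ on the eigenspaces of
the monodromies at $\pm1$. Moreover $H$ is normalized by an irreducible
group, so it acts semisimply. By the previous paragraph it acts irreducibly.

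The proper irreducible subalgebras of $\mathfrak{sl}_4$ are
$\mathfrak{sl}_2$, $\mathfrak{so}_4$ and $\mathfrak{sp}_4$. Each of them
preserves a non-degenerate bilinear form. The weights $(0,0,1,2)$ are not
symmetric about their mean, so $H\supset\SL_4(\CC)$. Thus $\mathfrak g$
contains $\mathfrak{sl}_4$ or consists of scalars. In the second case all
Lyapunov exponents would vanish, contrary to $\deg\cE_\eps>0$.
\end{proof}

\subsection{Long excursions into a cusp}
We define complex powers of $T_\eps$ by
\[
T_\eps^\kappa=1+\sum_j\theta_j(\kappa)A_j,\qquad
\theta_j(\kappa)=\frac{e(a_j\eps\kappa)-1}{e(a_j\eps)-1},
\]
with $\theta_j(\kappa)=\kappa$ if $\eps=0$. By Lemma~\ref{local} they form a
one-parameter group.

\begin{Lemma}\label{frobenius}
We have $\nu F_\eps=T_\eps^\kappa G_\eps(q)$ with $G_\eps$ holomorphic for
$|q|<1$, and $G_\eps\to G_0$ locally uniformly. The function $\beta(G_0(q))$
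has no zeros for $|q|<1$.
\end{Lemma}

\begin{proof}
The map $T_\eps^{-\kappa}\nu F_\eps$ is invariant under $P$. In a vertical
strip $\nu F_\eps$ grows at most like a power of $|\log|q||$, by the first
row of the table in Lemma~\ref{slopes}. There we also have
$T_\eps^{-\kappa}=O(|q|^{-1/2})$. So the singularity at $q=0$ is removable.
We have convergence on circles, and hence inside them by the maximum
principle.

For $q\neq0$ the number $\beta(G_0(q))$ is $\nu$ times a period of the
elliptic curve, so it is non-zero. For $q=0$ it is $2\pi i$ times the residue
at a node of the limit of $\nu\omega_0$, which is non-zero as well.
\end{proof}

The next lemma is where the choice of $\varphi$ matters. It says that the
contributions of the two clusters at $t=\pm1$ cannot cancel.

\begin{Lemma}\label{excursion}
Let $N\to\infty$, and let $\kappa=\kappa(N)$ satisfy
\[
\im\kappa\geq0,\qquad |\re\kappa|\leq\tfrac23m,\qquad |\kappa|\to\infty.
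\]
Then, along a subsequence, suitable scalar multiples of $T_\eps^\kappa$
converge to $(n+z)\otimes\beta$. Here $z$ lies in a bounded subset of $Z$
that does not depend on the sequence.
\end{Lemma}

\begin{proof}
On the region $\im s\geq0$, $|\re s|\leq2/3$, the function $|e(s)-1|$ is at
least a constant multiple of $\min(|s|,1)$. We apply this to $s=\kappa/m$.
It shows that $|\theta_1|$ is at least a constant multiple of
$\min(|\kappa|,m)$, and so $|\theta_1|\to\infty$.

Let $\Theta=\sum_j\theta_j$. If there is one cluster, then $\Theta=\theta_1$.
If there are two, we may assume that $e(\eps\kappa)$ converges to some
$\zeta$ with $|\zeta|\leq1$. Then
\[
\frac{\Theta}{\theta_1}=1+\frac{e(\eps\kappa)+1}{e(\eps)+1}
\longrightarrow\frac{3+\zeta}{2},
\]
and this limit has modulus at least one. In both cases $|\Theta|\to\infty$,
and the limits of the $\theta_j/\Theta$ have modulus at most one and sum one.
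By Lemma~\ref{local}, $T_\eps^\kappa/\Theta$ has a limit of the stated form.
\end{proof}

\section{Equality without a local subsystem}\label{sec:main}

\begin{Thm}\label{Main}
Let $N$ be a sufficiently large multiple of $4$, and let $\eps=1/N$.
\begin{itemize}
\item[i)] The summand $\VV_\eps$ has Hodge numbers $(2,2)$, and the Zariski
closure of its monodromy contains $\SU(2,2)$. Its positive Lyapunov exponents
are $1-4\eps$ and $\eps$. They equal the slopes of $\cE_\eps$.
\item[ii)] For the whole VHS of the family $X_t$ we have
\[
(\lambda_1,\lambda_2,\lambda_3)=(1,\,1-4\eps,\,1-4\eps),\qquad
(w_1,w_2,w_3)=(1,\,1-4\eps,\,1-5\eps).
\]
The step of rank two in the Harder--Narasimhan filtration is not the
$(1,0)$-part of any complex sub-VHS.
\end{itemize}
\end{Thm}

\emph{Strategy of the proof.} In Section~\ref{sec:nozeros} we show that an
open set of linear combinations of the periods of $\omega_\eps$ have no zeros
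on $\HH$. We cut a geodesic into pieces, each with at most one long cusp
excursion. Short pieces are controlled by \eqref{eq:limit} and long ones by
Lemma~\ref{excursion}. All of them preserve one cone of covectors. In
Section~\ref{sec:top} we deduce that the logarithm of the norm of the
monodromy is a harmonic function plus $1-4\eps$ times the distance, up to a
negligible error. The mean value property then gives the top exponent. The
rest follows from the sum formula.

\subsection{Periods without zeros}\label{sec:nozeros}
Let $\ell_0$ be the covector with $\ell_0(u_+)=1$, $\ell_0(u_-)=i$ and
$\ell_0|_Z=0$. Thus $\ell_0(F_0(\tau))=c(\tau)(\tau+i)$.

\begin{Prop}\label{nozeros}
There is a neighborhood $\cN$ of $\ell_0$ such that, for all sufficiently
large multiples $N$ of $4$, we have $\ell(F_\eps(\tau))\neq0$ for all
$\ell\in\cN$ and all $\tau\in\HH$.
\end{Prop}

\begin{proof}
For $d(i,\tau)\leq1$ the assertion follows from $F_\eps\to F_0$. In general,
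since $F_\eps$ is invariant under $\ker\rho_\eps$, we may assume that $\tau$
is a point closest to $i$ in its orbit under this kernel. So suppose this,
and let $L=d(i,\tau)>1$. Write the geodesic from $i$ to $\tau$ as
\[
\tau(r)=R\,g_r\cdot i,\qquad 0\leq r\leq L,\qquad
R\in\mathrm{SO}(2),\quad g_r=\mathrm{diag}(e^r,e^{-r}).
\]
In the coordinate $\kappa$ of any $\Gamma$-translate of any cusp, any two
points $\kappa_1,\kappa_2$ of this segment satisfy
\begin{equation}\label{eq:winding}
|\re(\kappa_1-\kappa_2)|\leq m/2.
\end{equation}
Otherwise one of the maps $\kappa\mapsto\kappa\pm m$ would move the later
point closer to the earlier one. It would then move $\tau$ closer to $i$, and
it lies in $\ker\rho_\eps$ by Lemma~\ref{local}.

Fix a $\Gamma$-invariant family of open horoballs at the cusps, with disjoint
closures and not containing $i$. Their complement is $\Gamma D_0$ for a
compact set $D_0\ni i$. Let $r_0=0$. Given $r_j$, let $r_{j+1}$ be the
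smallest $r\in[r_j+1,L-1]$ with $\tau(r)\in\Gamma D_0$, if there is one. The
process ends at some $r_J$. Choose $\gamma_j\in\Gamma$ with
$\tau(r_j)\in\gamma_jD_0$ and $\gamma_0=1$. The matrices
$b_j=\gamma_j^{-1}Rg_{r_j}$ map $i$ into $D_0$, so they lie in a fixed
compact subset of $\SL_2(\RR)$. Put
\[
M_j=b_j^{-1}\rho_\eps(\gamma_j^{-1}\gamma_{j+1})\,b_{j+1},\qquad
\Phi=b_J^{-1}F_\eps(\gamma_J^{-1}\tau).
\]
Then
\begin{equation}\label{eq:product}
F_\eps(\tau)=R\,M_0\cdots M_{J-1}\Phi.
\end{equation}

\smallskip
\noindent\textbf{Claim.} \emph{There is a constant $C\geq1$ with the
following property. Any sequence of matrices $M_j$, resp.\ of vectors $\Phi$,
obtained in this way with $N\to\infty$ has a subsequence that converges,
after multiplication by scalars, to}
\[
g_s\ \text{ or }\ (u_++z)\otimes u_+^*,\qquad\text{resp.}\qquad
ie^su_++e^{-s}u_-\ \text{ or }\ u_++z,
\]
\emph{where $s\geq1$, $z\in Z$ and $|z|\leq C$.}
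\smallskip

Assume the Claim, and consider the closed cone of covectors
\[
K=\Bigl\{\ell:\ |\ell(u_-)|\leq2|\ell(u_+)|,\quad
\bigl\|\ell|_Z\bigr\|\leq\tfrac1{2C}|\ell(u_+)|\Bigr\}.
\]
For $\ell\in K\smallsetminus\{0\}$ we have
$|\ell(u_++z)|\geq\frac12|\ell(u_+)|>0$. Hence composition with any of the
limit matrices maps $K\smallsetminus\{0\}$ into the interior of $K$. Since
$e^2>2$, no element of $K\smallsetminus\{0\}$ vanishes on any of the limit
vectors. The unit sphere of $K$ is compact. So for all large $N$, composition
with every $M_j$ preserves $K\smallsetminus\{0\}$, and no element of
$K\smallsetminus\{0\}$ vanishes on any $\Phi$.

Finally $\ell_0$ is an interior point of $K$ and an eigenvector of
$\mathrm{SO}(2)$. So it has a neighborhood $\cN$ with
$\ell\circ R\in K\smallsetminus\{0\}$ for all $\ell\in\cN$ and all $R$. The
proposition follows from \eqref{eq:product}.

\smallskip
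\noindent\emph{Proof of the Claim.} Let $s\geq1$ be the length of the piece,
that is $r_{j+1}-r_j$, resp.\ $L-r_J$. We pass to subsequences freely. In
particular the matrices $b_j$, resp.\ $b_J$, converge to some $b$, and
$b_{j+1}$ converges to some $b'$.

If $s$ stays bounded, then $\gamma_j^{-1}\gamma_{j+1}$ stays in a finite set
and $\gamma_J^{-1}\tau$ in a compact set. The limit can then be computed with
$\eps=0$. By \eqref{eq:limit} it is $g_s$, resp.\ a multiple of
$ie^su_++e^{-s}u_-$.

Suppose that $s\to\infty$. The piece enters a horoball within time one. It
stays there until its end in the case of $M_j$, and at least until time one
before its end in the case of $\Phi$. After translation by $\gamma_j^{-1}$,
resp.\ $\gamma_J^{-1}$, there are only finitely many possibilities for this
horoball. We may thus assume that it is the image, under a fixed
$h\in\Gamma$, of the horoball stabilized by $P$, for a fixed cusp $p$.

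In the case of $M_j$ we may then assume that
$\gamma_j^{-1}\gamma_{j+1}=hP^kh'$ with $h'$ fixed. We have $|k|\to\infty$,
and $|k|\leq m/2+O(1)$ by \eqref{eq:winding}. By Lemma~\ref{excursion},
multiples of $M_j$ converge to
\[
(b^{-1}hn+z)\otimes(\beta\circ h'b').
\]
On the other hand $g_s=b_j^{-1}hP^kh'b_{j+1}$ holds on $U$. There $P^k/k$
tends to a non-zero multiple of $n\otimes\beta$, and $e^{-s}g_s$ tends to
$u_+\otimes u_+^*$. Hence $b^{-1}hn$ is a multiple of $u_+$, and
$\beta\circ h'b'$ is a multiple of $u_+^*$.

In the case of $\Phi$ let $\kappa$ be the coordinate of
$h^{-1}\gamma_J^{-1}\tau$. Then $|\kappa|\to\infty$ and
$|\re\kappa|\leq m/2+O(1)$, and $\im\kappa$ is bounded away from zero. So we
may assume that $q$ converges in the open unit disc. By
Lemmas~\ref{frobenius} and~\ref{excursion}, multiples of $\Phi$ converge to
$b^{-1}hn+z$. The same computation with $F_0$ in place of $F_\eps$ shows that
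$b^{-1}hn$ is the limit direction of $ie^su_++e^{-s}u_-$. So it is again a
multiple of $u_+$.

In both cases $h$ belongs to a fixed finite set and $b$ to a fixed compact
set. Thus $|b^{-1}hn|$ is bounded below independently of the sequence.
Together with the bound on $z$ in Lemma~\ref{excursion}, this gives the
constant $C$.
\end{proof}

\subsection{The top exponent}\label{sec:top}
We now fix $N$ as in Proposition~\ref{nozeros} and write $F=F_\eps$,
$\rho=\rho_\eps$ and $f=\ell_0\circ F$. Constants may depend on $N$. Since
$\cN$ contains a ball around $\ell_0$, there is $c_0>0$ with
\begin{equation}\label{eq:chart}
|f(\tau)|\geq c_0|F(\tau)|>0\qquad\text{for all }\tau\in\HH.
\end{equation}
Let $D$ be a fundamental domain for $\Gamma$ consisting of a compact set and
four cusp sectors. Let $\|\omega_\eps\|$ denote the Hodge norm, a function on
$B$.

\begin{Lemma}\label{norm}
For $\gamma\in\Gamma$ and $\tau\in\gamma D$ we have
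$\log|f(\tau)|=\log\|\rho(\gamma)\|+\log\|\omega_\eps\|+O(1)$.
\end{Lemma}

\begin{proof}
The local monodromies are finite, so $|F|$ is comparable to
$\|\omega_\eps\|$ on $D$. By \eqref{eq:chart} it suffices to bound
$|\rho(\gamma)F(\tau')|$ from below by a constant multiple of
$\|\rho(\gamma)\|\,|F(\tau')|$, for $\tau'\in D$.

Suppose that this fails along a sequence. We may assume that
$\rho(\gamma)/\|\rho(\gamma)\|$ tends to a matrix $M\neq0$, and that $\tau'$
tends to a point $\tau_*$ of $\HH$ or to a cusp. In the second case we
replace $F$ by $\nu F$, which is a holomorphic function of $q^{1/m}$ and is
non-zero at the point $\tau_*$ where $q=0$. In both cases $MF(\tau_*)=0$.

The values of $F$ span $\CC^4$ by Proposition~\ref{dense}. So $MF$ is not
identically zero. Passing to the limit in \eqref{eq:chart} gives
$|\ell_0(MF)|\geq c_0|MF|$, so $\ell_0(MF)$ is not identically zero either.
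But near $\tau_*$ it is a uniform limit of holomorphic functions without
zeros, by \eqref{eq:chart}, and it vanishes at $\tau_*$. This contradicts
Hurwitz's theorem.
\end{proof}

\begin{Prop}\label{top}
The top Lyapunov exponent of $\VV_\eps$ is $1-4\eps$.
\end{Prop}

\begin{proof}
Let $\delta(\tau)=1+d(\tau,\Gamma D_0)$. Near a cusp this is comparable to
$\log|\log|q||$. The first row of the table in Lemma~\ref{slopes} gives
\[
\log\|\omega_\eps\|=-4\eps\log|t|+(1-4\eps)\log\|\omega_0\|+O(\delta).
\]
Up to a constant factor, $\|\omega_0\|^2=|c(\tau)|^2\im\tau$. Moreover
$|\tau+i|^2/\im\tau=4\cosh^2d(i,\tau)$. Lemma~\ref{norm} therefore yields,
for $\tau\in\gamma D$,
\begin{equation}\label{eq:harmonic}
\log\|\rho(\gamma)\|=(1-4\eps)\,d(i,\tau)+\psi(\tau)+O(\delta(\tau)),
\end{equation}
where
\[
\psi=\log|f|+4\eps\log|t|-(1-4\eps)\log|c(\tau)(\tau+i)|.
\]
None of the holomorphic functions in this expression has a zero on $\HH$. So
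$\psi$ is harmonic.

We average \eqref{eq:harmonic} over the circle of radius $r$ around $i$,
divide by $r$ and let $r\to\infty$. The contribution of $\psi$ is
$\psi(i)/r$, which tends to zero. The function $\delta/r$ is bounded, and it
tends to zero along almost every ray by the ergodic theorem. Up to a bounded
factor, $\|\rho(\gamma)\|$ is the Hodge norm of parallel transport from $i$
to $\tau$. So $r^{-1}\log\|\rho(\gamma)\|$ is bounded, and it tends to the
top exponent along almost every ray. (These two limits depend only on the
endpoint of the ray, so the starting point may be fixed.) Dominated
convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The Hodge numbers and slopes are in Lemma~\ref{slopes}. The monodromy lies in
$\mathrm{U}(2,2)$, so its real Zariski closure contains $\SU(2,2)$ by
Proposition~\ref{dense}. By Proposition~\ref{top} and the sum formula, the
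second exponent of $\VV_\eps$ is $(1-3\eps)-(1-4\eps)=\eps$. This proves~i).

The summand $\VV_0$ has exponent and slope one. The summand $\VV_{-\eps}$ has
the same exponents as $\VV_\eps$, and its slopes are $1-5\eps$ and $2\eps$.
By Lemma~\ref{slopes} the Hodge bundle of every other eigenspace has degree
at most $\max(1-6\eps,\frac12)<1-5\eps$. This degree bounds each of its
exponents, by the sum formula. It also bounds each of its slopes, since these
are non-negative. This gives the values of $\lambda_j$ and $w_j$ in~ii).

The step of rank two in the Harder--Narasimhan filtration is thus spanned by
$\omega_0$ and $\omega_\eps$. A local subsystem that contains $\omega_\eps$
contains all of $\VV_\eps$, by Proposition~\ref{dense}. Its $(1,0)$-part then
contains $x\omega_\eps$, which does not lie in this step.
\end{proof}

\begin{thebibliography}{EKMZ18}

\bibitem[Ba07]{Ba07} M.~Bainbridge, \emph{Euler characteristics of
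Teichm\"uller curves in genus two}, Geom. Topol. \textbf{11} (2007).

\bibitem[BM10]{BM10} I.~Bouw, M.~M\"oller, \emph{Teichm\"uller curves,
triangle groups, and Lyapunov exponents}, Ann. of Math. \textbf{172} (2010).

\bibitem[DD19]{DD19} J.~Daniel, B.~Deroin, \emph{Lyapunov exponents of the
Brownian motion on a K\"ahler manifold}, Math. Res. Lett. \textbf{26} (2019).

\bibitem[De71]{De71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math.
IH\'ES \textbf{40} (1971).

\bibitem[DM86]{DM86} P.~Deligne, G.~D.~Mostow, \emph{Monodromy of
hypergeometric functions and non-lattice integral monodromy}, Publ. Math.
IH\'ES \textbf{63} (1986).

\bibitem[EKMZ18]{EKMZ18} A.~Eskin, M.~Kontsevich, M.~M\"oller, A.~Zorich,
\emph{Lower bounds for Lyapunov exponents of flat bundles on curves}, Geom.
Topol. \textbf{22} (2018).

\bibitem[EKZ11]{EKZ11} A.~Eskin, M.~Kontsevich, A.~Zorich, \emph{Lyapunov
spectrum of square-tiled cyclic covers}, J. Mod. Dyn. \textbf{5} (2011).

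\bibitem[Fi21]{Fi21} S.~Filip, \emph{Uniformization of some weight 3
variations of Hodge structure, the Anosov property, and Lyapunov exponents},
arXiv:2110.07533.

\bibitem[Fo02]{Fo02} G.~Forni, \emph{Deviation of ergodic averages for
area-preserving flows on surfaces of higher genus}, Ann. of Math.
\textbf{155} (2002).

\bibitem[FMZ14]{FMZ14} G.~Forni, C.~Matheus, A.~Zorich, \emph{Zero Lyapunov
exponents of the Hodge bundle}, Comment. Math. Helv. \textbf{89} (2014).

\bibitem[Fu78]{Fu78} T.~Fujita, \emph{On K\"ahler fiber spaces over curves},
J. Math. Soc. Japan \textbf{30} (1978).

\bibitem[KM16]{KM16} A.~Kappes, M.~M\"oller, \emph{Lyapunov spectrum of ball
quotients with an application to commensurability questions}, Duke Math. J.
\textbf{165} (2016).

\bibitem[Ka79]{Ka79} N.~Katz, \emph{Slope filtration of $F$-crystals},
Ast\'erisque \textbf{63} (1979).

\bibitem[Ko97]{Ko97} M.~Kontsevich, \emph{Lyapunov exponents and Hodge
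theory}, in: The mathematical beauty of physics, World Scientific (1997).

\bibitem[Sc73]{Sc73} W.~Schmid, \emph{Variation of Hodge structure: the
singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem[We25]{We25} T.~Weisman, \emph{Dehn filling in semisimple Lie
groups}, preprint (2025).

\bibitem[Wr12]{Wr12} A.~Wright, \emph{Schwarz triangle mappings and
Teichm\"uller curves: abelian square-tiled surfaces}, J. Mod. Dyn.
\textbf{6} (2012).

\bibitem[Yu18]{Yu18} F.~Yu, \emph{Eigenvalues of curvature, Lyapunov
exponents and Harder--Narasimhan filtrations}, Geom. Topol. \textbf{22}
(2018); arXiv:1408.1630.

\bibitem[YZ26]{YZ26} F.~Yu, J.~Zhang, \emph{Lyapunov spectrum,
Harder--Narasimhan filtration and thin monodromy}, arXiv:2611.06388.

\end{thebibliography}

\end{document}
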